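# Flat Regular Models of Elliptic Curves over Surfaces in Arbitrary Characteristic

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

This paper proves that an elliptic curve over the function field of a regular surface has a flat regular model after finitely many point blowups of the surface. The closed points are assumed to have perfect residue fields, but the characteristic is unrestricted. In particular, the result covers surfaces in characteristic 2 and 3 and arithmetic surfaces over $\mathbb Z$.

In this introduction we state the problem, recall what is known, and describe the result and the method. Conventions and quoted results are collected at the end.

### 1.1 Flat regular models

A *surface* is an integral, separated, regular, excellent Noetherian scheme of dimension 2.

**Definition.** Let $E$ be an elliptic curve over the function field of a surface $B$. A *flat regular model* of $E$ over $B$ is a flat projective morphism $X\to B$ with generic fiber $E$ and regular total space. It is *minimal* if $\omega_{X/B}$ is the pullback of a line bundle on $B$.

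Flatness and regularity work against each other. The Weierstrass model $y^2=x^3+st$ is flat over the $(s,t)$-plane, and blowing up its singular point creates a fiber of dimension 2. The problem is whether both properties can be achieved after blowing up the base.

### 1.2 State of the art

Miranda [Mir83] solved the problem in characteristic zero. His models underlie the Ogg–Shafarevich theory of Dolgachev and Gross [DG94], and Grassi [Gra95] explained them through the minimal model program. Szydlo [Szy99] extended the construction to bases of higher dimension and of mixed characteristic on which 2 and 3 are invertible.

These constructions start from $y^2=x^3+ax+b$ and make the divisors of $a$, $b$ and the discriminant cross normally. In residue characteristic 2 and 3 this form is not available, and the discriminant does not determine the singularities. Szydlo [Szy04] showed that new fiber types occur already over the generic points of curves in $B$, whose residue fields are imperfect. Resolution of threefolds [CP19] gives regular models, but does not control the dimension of the fibers. To our knowledge, the existence of flat regular models in these characteristics has remained open.

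### 1.3 Results of the paper

**Theorem 1.** *Let $B$ be a surface whose points of codimension 2 have perfect residue fields, and let $E$ be an elliptic curve over its function field. Then there is a finite composition $B'\to B$ of blowups of closed points such that $E$ has a minimal flat regular model over $B'$. The origin of $E$ extends to a section of this model.*

Combined with resolution of surfaces [Lip78], this gives the following.

**Corollary.**

1. *Over a perfect field, every elliptic threefold with a rational section is birational, as a fibration, to a flat minimal elliptic fibration of a smooth projective threefold over a smooth projective surface.*
2. *Every elliptic curve over a finite extension of $\mathbb Q(t)$ has a minimal flat regular model over a regular surface that is projective over $\mathbb Z$.*

We attach to $B$ a standard modification of the minimal Weierstrass model, and blow up the points of $B$ over which it is not flat and regular. The work lies in showing that this stops. For this we maximize the weighted order $\min\nu(a_i)/i$ of a Weierstrass equation over all translations, where $\nu$ is the valuation of a point on a curve.

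Along a sequence of blowups, the second component of this maximum is repeatedly divided by at least 2, up to a bounded increase. In characteristic 3, for example, $y^2=x^3+\tau^2+\tau$ is a translate of $y^2=x^3+(\tau-1)^2$, so a singular point appears where no coefficient vanishes. Small values and fibers of type $I_n^*$ therefore need a finer analysis and a second invariant.

Several ideas come from earlier work.

- The description of Tate's algorithm [Tat75] by $\min v(a_i)/i$ is due to T. and V. Dokchitser [DD13].
- Prepared polygons and the height of their first vertex are due to Hironaka [Hir84].
- Maximizing weighted orders along flags by cleaning on two levels, and offsetting an increase of Moh's type [Moh87] by a division of the order, are techniques of Perlega [Per20, Chapter 5 and Section 6.2]. We prove the versions that we need.
- Lemma 3.2 is a relative form of computations of Lipman [Lip69, §24]. The collisions in Lemma 4.2 are Miranda's.

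We do not treat imperfect residue fields in codimension 2 or bases of higher dimension.

### 1.4 Structure of the paper

Section 2 develops cleaning for Weierstrass equations. Section 3 defines the standard model and lists terminal cases in which it is flat and regular. Section 4 estimates the invariants along an infinite sequence of blowups. Section 5 shows that a terminal case is always reached and deduces Theorem 1.

### 1.5 Notation, conventions and prerequisites

An *equation* is a polynomial
$$F=y^2+a_1xy+a_3y-x^3-a_2x^2-a_4x-a_6 .$$
The *cusp* is $y^2-x^3$. *Rescaling* by $m$ replaces $a_i$ by $a_i/m^i$. A *translation* $g=(r,\sigma,u)$ replaces $F$ by $gF=F(x+r,y+\sigma x+u)$, which has coefficients
$$\begin{aligned}
a_1'&=a_1+2\sigma,\qquad a_2'=a_2-\sigma a_1+3r-\sigma^2,\qquad a_3'=a_3+ra_1+2u,\\
a_4'&=a_4-\sigma a_3+2ra_2-(u+r\sigma)a_1+3r^2-2\sigma u,\\
a_6'&=a_6+ra_4+r^2a_2+r^3-ua_3-u^2-rua_1 .
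\end{aligned}\tag{1}$$
The quantities $b_i,c_4,\Delta$ are as in [Sil09, III.1].

The letter $R$ denotes a complete regular local ring of dimension 2 with algebraically closed residue field $k$ of characteristic $p\ge0$. A *quadratic transform* of $R$ is the completed local ring at a closed point of the blowup of its maximal ideal. A *branch* is an infinite sequence of successive quadratic transforms.

We use the following known results.

- **(P1)** Over a discrete valuation ring, the minimal regular model of an elliptic curve is a crepant desingularization of the minimal Weierstrass model [Liu02, Theorem 9.4.35]. The latter therefore has rational singularities, and repeatedly blowing up its singular points yields the former [Lip69, Theorem 4.1 and Proposition 8.1].
- **(P2)** Curves on a surface have embedded resolutions by point blowups [Liu02, Theorem 9.2.26]. In particular, along a branch every non-zero element eventually becomes a unit times a monomial in suitable parameters.
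- **(P3)** At a node of the closed fiber, a flat curve over $R$ has completed local ring $R[[x,y]]/(xy-q)$ with $q\in R$.

## 2 Maximizing weighted orders of Weierstrass equations

In this section we attach two invariants to an equation and a valuation, and give criteria for their maximality. The degree bound at the end is the source of most later estimates.

### 2.1 The cleanness property

Let $\nu$ be a valuation of a field and $F$ an equation over it. Set
$$\nu(F)=\min_i\nu(a_i)/i,\qquad \nu(g)=\min\{\nu(\sigma),\nu(r)/2,\nu(u)/3\}.$$
Let $\delta=\nu(F)$. The *initial form* $\operatorname{in}_\nu F$ is the equation over the associated graded ring whose coefficients are the classes of the $a_i$ in degree $i\delta$. A translation of it is *homogeneous* if $\sigma,r,u$ have degrees $\delta,2\delta,3\delta$. Elements whose degree is not in the value group are zero.

**Definition.** $F$ is *$\nu$-clean* if $\nu(gF)\le\nu(F)$ for all translations $g$.

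**Lemma 2.1.**

1. *We have $\nu(gF)\ge\min\{\nu(F),\nu(g)\}$ and $\nu(g)\ge\min\{\nu(F),\nu(gF)\}$.*
2. *$F$ fails to be $\nu$-clean if and only if a homogeneous translation takes $\operatorname{in}_\nu F$ to the cusp. The initial forms of two $\nu$-clean translates differ by a homogeneous translation.*

*Proof.* The first inequality follows from (1). For the second, $r$ is a root of both
$$4r^3+b_2r^2+2b_4r+b_6-b_6'\quad\text{and}\quad 3r^4+b_2r^3+3b_4r^2+3b_6r+b_8-b_8'.$$
One of 3 and 4 has value zero, which bounds $\nu(r)$. The formulas for $a_2'$ and $a_6'$ then bound $\nu(\sigma)$ and $\nu(u)$. Assertion 2 follows by taking initial forms in (1). ∎

A lift of a translation that takes $\operatorname{in}_\nu F$ to the cusp raises $\nu(F)$. We call it a *cleaning step*.

### 2.2 The secondary cleanness property

**Definition.** $F$ is *$\nu$-nodal* if $\operatorname{in}_\nu F=y^2-x^3-Ax^2$ where $A$ is not a square. In this case set
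$$\lambda=\lambda_\nu(F)=\min\{\nu(a_3)+\delta,\ \nu(a_4),\ \tfrac12\nu(a_6)+\delta\}>4\delta .$$
The *conic* of $F$ is
$$C=y^2-Ax^2+d_3y-d_4x-d_6,$$
where $d_3,d_4,d_6$ are the classes of $a_3,a_4,a_6$ in degrees $\lambda-\delta$, $\lambda$, $2\lambda-2\delta$. It is a *cone* if $C=(y-u)^2-A(x-r)^2$ for some $r,u$ of degrees $\lambda-2\delta$, $\lambda-\delta$.

A $\nu$-nodal equation is *secondary $\nu$-clean* if it maximizes $\lambda_\nu$ among its $\nu$-nodal translates.

**Lemma 2.2.** *Let $F$ be $\nu$-nodal and $4\delta<\lambda\le\lambda_\nu(F)$. Then $F$ is $\nu$-clean and the following hold.*

1. *If $\nu(r)\ge\lambda-2\delta$, $\nu(u)\ge\lambda-\delta$ and $\nu(\sigma)>\delta$, then $gF$ is $\nu$-nodal with the same $A$, and $\lambda_\nu(gF)\ge\lambda$.*
2. *If $gF$ is $\nu$-nodal and $\lambda_\nu(gF)\ge\lambda$, then $\nu(r)\ge\lambda-2\delta$ and $\nu(u)\ge\lambda-\delta$.*
3. *$F$ is secondary $\nu$-clean if and only if its conic is not a cone.*
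4. *$\nu(\Delta)\ge4\delta+2\lambda$.*

*Proof.* Suppose a homogeneous translation takes $y^2-x^3-Ax^2$ to $y^2-x^3-A'x^2$. Then
$$2\sigma=2u=0,\qquad r(2A+3r)=0,\qquad r^2(A+r)=u^2 .$$
In every characteristic this gives $r=u=0$ and $A'=A-\sigma^2\ne0$. So $F$ is $\nu$-clean.

Assertions 1 and 4 follow by inspecting (1) and the formula for $\Delta$.

For assertion 2, the computation above gives $\nu(r)>2\delta$ and $\nu(u)>3\delta$. Suppose that $\kappa=\min\{\nu(r)+\delta,\nu(u)\}<\lambda-\delta$. Since $A$ is not a square, $r^2a_2-u^2$ has value $2\kappa$. All other terms of $a_6'$ have larger value. Hence $\nu(a_6')<2\lambda-2\delta$, a contradiction.

For assertion 3, take $\lambda=\lambda_\nu(F)$. A translation $(r,0,u)$ as in assertion 1 acts on the classes $d_i$ by $C\mapsto C(x+\bar r,y+\bar u)$. A further translation $(0,\sigma,0)$ with $\nu(\sigma)\ge\delta$ does not change the minimum that defines $\lambda_\nu$. Now apply assertion 2. ∎

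If the conic is a cone, a lift of $(r,0,u)$ raises $\lambda_\nu$. We call it a *secondary cleaning step*.

### 2.3 Polygons and their vertices

Fix regular parameters $s,t$ of $R$. Every non-zero $f\in R[1/st]$ is a finite sum of units times monomials, none of which divides another. The exponents of these monomials are determined by $f$, and we call them the *exponents* of $f$.

A *monomial order* is a total group order on $\mathbb Z^2$ in which $(1,0)$ and $(0,1)$ are positive. It defines a valuation by taking the least exponent. A *weight* is a pair $w=(w_s,w_t)$ of coprime positive integers. It defines a valuation by taking the least weighted degree, and its *slope* is $w_t/w_s$. In both cases initial forms lie in $k[S^{\pm1},T^{\pm1}]$, and we lift them monomial by monomial.

The *polygon* $P(F)$ is the convex hull of the quadrants $e/i+\mathbb R_{\ge0}^2$, where $e$ runs over the exponents of all $a_i$. The second coordinate of a point is its *height*.

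Let $\nu$ be a monomial order and $v=\nu(F)$. Then $v$ is a vertex of $P(F)$, and $F_v=\operatorname{in}_\nu F$ depends only on $v$. We call $v$ *clean* if $F$ is $\nu$-clean.

Let $N$ be the order of $v$ in $\mathbb Q^2/\mathbb Z^2$. Only coefficients with $N\mid i$ occur in $F_v$. Setting $S=T=1$ in $F_v$ and using Lemma 2.1, we find three kinds of clean vertices.

- *Semistable:* $N=1$, and the cubic curve is smooth or has a node.
- *Nodal:* $N=2$, and $x^3+a_2x^2+a_4x+a_6$ has a double root and a simple root. Moving the double root to zero makes $F$ $\nu$-nodal and preserves $P(F)$.
- *Regular:* $N=2$ and this cubic polynomial is separable, or $N=3$ and $y^2+a_3y-a_6$ is separable, or $N\in\{4,6\}$.

For a regular vertex, $F_v=0$ is a regular scheme over $k[S^{\pm1},T^{\pm1}]$. Indeed, after rescaling and a change of basis of $\mathbb Z^2$ we have $v=(1/N,0)$. The scheme is then isomorphic to one of
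$$Sy^2=f(x),\qquad f(y)=Sx^3,\qquad y^2=x^3+Sx,\qquad y^2=x^3+S,$$
with $f$ separable.

If $F$ is $\nu$-nodal with vertex $v$, the *second polygon* $Q(F)$ is formed in the same way from the points $e_3+v$, $e_4$ and $e_6/2+v$, where $e_i$ runs over the exponents of $a_i$. Its $\nu$-least vertex is $\lambda_\nu(F)\in\frac12\mathbb Z^2$.

Cleaning steps for a monomial order keep the coefficients in $R[1/s]$. So do secondary cleaning steps if $v$ has height at most $1/2$, because no cancellation occurs in $d_6=Ar^2-u^2$.

**Lemma 2.3.** *Let $F$ be an equation over $R$ with $\Delta\neq0$, and let $\nu$ be a monomial order.*

1. *$F$ has a $\nu$-clean translate over $R$.*
2. *If $F$ is $\nu$-nodal and $P(F)$ has one vertex, then $F$ has a secondary $\nu$-clean translate with the same polygon.*

*Proof.* Apply cleaning steps, respectively secondary cleaning steps. They are defined over $R$. In case 2 they preserve the polygon, since $\lambda_\nu(F)\ge4v$ componentwise. They raise a value in $\frac1{12}\mathbb N^2$ that is bounded in terms of $\nu(\Delta)$.

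If $\nu$ is not lexicographic, only finitely many values lie below the bound. Suppose $\nu$ is lexicographic, say with $s$ first, and the process is infinite. Then the first coordinate becomes constant and the second tends to infinity. The composed translations converge in $R$, and the limit equation has a larger first coordinate. This can happen only finitely often. ∎

### 2.4 A degree bound

Fix $n\in\{1,2,3,4,6\}$. In the next lemma, equations and translations have non-zero entries only in weights divisible by $n$, where $\sigma,r,u$ have weights $1,2,3$.

**Lemma 2.4.** *Let $G$ be an equation with coefficients $g_i\in k[\tau^{\pm1}]$ that is not a translate of the cusp. Let $J$ be an interval with an endpoint in $\frac1n\mathbb Z$ such that all exponents of $g_i$ lie in $iJ$. Then, for $c\in k^*$, every translate $G'$ satisfies*
$$\operatorname{ord}_{\tau=c}G'\le\operatorname{length}J .$$
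*If $J=[0,\gamma]$, this also holds for $c=0$. The same statements hold, with $n=1$, for a quadratic $Y^2+g_1Y+g_2$ that is not a square and its translates under $Y\mapsto Y+u$.*

*Proof.* Rescale by a power of $\tau^{1/n}$ and, if necessary, replace $\tau$ by $\tau^{-1}$. We may then assume $J=[0,\gamma]$. Thus $\deg g_i\le i\gamma$, and so $\operatorname{ord}_cG\le\gamma$.

A cleaning step at $c$ uses monomials in $\tau-c$ of weighted degree $\operatorname{ord}_cG$. It therefore preserves the degree bounds. We never reach the cusp, so after finitely many steps we reach a clean translate of order at most $\gamma$. The proof for quadratics is identical. ∎

## 3 The standard model and the terminal cases

We now define the model that will prove Theorem 1. We then give local conditions under which it is flat and regular.

### 3.1 The standard model

By (P2), we may assume that $E$ has an equation with unit discriminant on the complement of a simple normal crossings divisor $Z\subset B$. This persists under blowups of points of $Z$.

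For a component $D$ of $Z$, let $\delta_D\in[0,1)$ be the value $v_D(F)$ of a $v_D$-clean equation that is minimal at $D$. Note that an integral $v_D$-clean equation is minimal if and only if its value is less than 1.

**Lemma 3.1.** *There is a projective Weierstrass model $W\to B$ that is minimal at all points of codimension 1. Minimality and the numbers $\delta_D$ are preserved by passing to the completed strict henselization at a point of codimension 2.*

*Proof.* Let $b\in B$. After rescaling, the given equation is defined over $\mathcal O_{B,b}$ and its discriminant is supported on $Z$. Let $\pi$ define a component of $Z$.

Suppose the equation is not $v_\pi$-clean. Lemma 2.1(1), applied to the valuation ring $\mathcal O_{B,b}/(\pi)$, shows that the homogeneous translation to the cusp has coefficients in that ring. So we can clean over $\mathcal O_{B,b}$ and then rescale by a power of $\pi$. This gives local minimal equations. By Lemma 2.1(1), two of them differ by an integral translation and a rescaling by a unit. Hence they glue to $W$.

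Over any field, at most one translation takes a given equation to the cusp. Its entries are therefore purely inseparable over the field of definition. By excellence, the residue extension at $v_\pi$ is separable, so cleanness is preserved. ∎

Order the components of $Z$ by increasing $\delta_D$. Break ties by a total order of the divisorial valuations, fixed once and for all. Starting from $W$, treat the components in turn. As long as there are non-regular points over the generic point of $D$, blow up their reduced closure. This stops by (P1).

The result is the *standard model* $X(B)$. Its construction is local on $B$ and commutes with the regular base change in Lemma 3.1.

**Definition.** A point $b\in B$ is *good* if $X(B)$ is regular at all points over $b$ and the fiber over $b$ has dimension 1.

The other points form a closed set. By (P1) it contains no point of codimension at most 1, so it is finite.

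### 3.2 Resolution along a curve

Let $\mathcal O$ be a regular local ring of dimension 4 with residue field $k$. Let $x,y,z$ be part of a regular system of parameters. Set $\Lambda=\mathcal O/(x,y,z)$ and $\Gamma=\operatorname{Spec}\Lambda$. Positive weights on $x,y,z$ assign to $f\in\mathcal O$ an initial form in $\Lambda[x,y,z]$.

A form over $\Lambda$ is *regular* if it has a unit coefficient and defines a regular subscheme of projective space over $\Lambda$. We use the same word for a polynomial in one variable with unit leading coefficient whose homogenization is regular.

In the following table, $\mu\in\frac12\mathbb Z$, the symbols $\varepsilon,\varepsilon'$ denote units, and $q$ is a regular binary quadratic form. In types $D$ and $E_6$, $q(1,0)$ is a unit.

| Type | Weights | Initial form of $f$ |
|---|---|---|
| $A(1)$ | $(1,1,1)$ | a regular quadratic form |
| $A(\mu)$, $\mu>1$, $\mu\notin\mathbb Z$ | $(\mu,\mu,1)$ | $q(x,y)+\varepsilon z^{2\mu}$ |
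| $A(\mu)$, $\mu>1$, $\mu\in\mathbb Z$ | $(\mu,\mu,1)$ | $\tilde q(x,y,z^\mu)$, with $\tilde q$ a regular quadratic form and $\tilde q(x,y,0)=q$ |
| $D(3/2)$ | $(1,\frac32,1)$ | $y^2+{}$a regular cubic form in $x,z$ |
| $D(\mu)$, $\mu\ge2$, $\mu\in\mathbb Z$ | $(\mu-\frac12,\mu,1)$ | $q(y,z^\mu)+\varepsilon zx^2$ |
| $D(\mu)$, $\mu>2$, $\mu\notin\mathbb Z$ | $(\mu-\frac12,\mu,1)$ | $y^2+z\,q(x,z^{\mu-1/2})$ |
| $E_6$ | $(\frac43,2,1)$ | $q(y,z^2)+\varepsilon x^3$ |
| $E_7$ | $(\frac32,\frac94,1)$ | $y^2+\varepsilon x^3+\varepsilon'xz^3$ |
| $E_8$ | $(\frac53,\frac52,1)$ | $y^2+\varepsilon x^3+\varepsilon'z^5$ |

**Lemma 3.2.** *If $f$ has one of these types, the singular locus of $V(f)$ is $\Gamma$. Repeatedly blowing up the singular locus resolves $V(f)$. All centers are regular curves finite over $\Gamma$, and the fiber over the closed point has dimension 1.*

*Proof.* In every type $f\in(x,y,z)^2$, and its quadratic part has a unit coefficient. So $V(f)$ is singular along $\Gamma$, and the exceptional divisor of the blowup $X'$ along $\Gamma$ is a flat conic bundle.

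Order the types as follows: first all $A(\mu)$, then all $D(\mu)$, each by increasing $\mu$, then $E_6,E_7,E_8$. It suffices to show that each closed point of $X'$ is regular or has an earlier type along a curve finite over $\Gamma$. At the origin of the $z$-chart we lower the weights of $x$ and $y$ by 1. The new initial form arises from the old one by $f\mapsto z^{-2}f(zx,zy,z)$.

The scheme $X'$ is regular wherever the conic bundle is, since the latter is a Cartier divisor. This settles $A(1)$. For $A(\mu)$ with $\mu>1$, the conic bundle is $q(x,y)=0$, which is regular away from the origin of the $z$-chart. At that point $X'$ is regular if $\mu=3/2$, and has type $A(\mu-1)$ otherwise.

In the other types, up to a unit, $f=y^2+f_3$ with $f_3\in(x,y,z)^3$. Let $\varphi(x,z)$ be the cubic part of $f_3$ modulo $y$. In the $z$-chart the equation is $y^2+z\psi$ with $\psi\equiv\varphi(x,1)$ modulo $(y,z)$. The $x$-chart is symmetric.

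If $\psi$ is a unit at a closed point, $X'$ is regular there. At a regular point of $V(\varphi)$, the elements $y,z,\psi$ are part of a regular system of parameters, and the type is $A(1)$. This settles $D(3/2)$.

In the remaining types $\varphi$ is a unit times $x^2(z+bx)$ or $x^3$. So only the origin of the $z$-chart is left. Substitution gives, after renaming the variables,
$$D(\mu)\to D(\mu-1)\ \ (\mu>2),\qquad D(2)\to A(2),\qquad E_6\to A(3),\qquad E_7\to D(5/2),\qquad E_8\to E_7 .$$
For $D(2)$ and $E_6$ the new ternary form is $q(y,z)+\varepsilon zU$, with $U=x^2$ or $x^3$, and it defines a smooth conic. For $E_7$ the new initial form is $y^2+x(\varepsilon'z^2+\varepsilon zx^2)$, whose binary form is separable. ∎

### 3.3 The terminal cases

Let $E$ be an elliptic curve over $\operatorname{Frac}R$. For a parameter $s$, we regard homogeneous elements for $v_s$ as elements of $\Lambda=R/(s)$ by dividing by the appropriate power of $s$.

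**Definition.** $R$ is *terminal* if there are regular parameters $s,t$ and an equation $F$ of $E$ over $R$ with one of the following properties.

- **(T1)** $v_s(F)<1$ has denominator $n$, and the coefficients $\bar a_i\in\Lambda$ of $\operatorname{in}_{v_s}F$ satisfy the following.
  - For $n=1$, they define a regular Weierstrass surface over $\Lambda$.
  - For $n=2$, the polynomial $x^3+\bar a_2x^2+\bar a_4x+\bar a_6$ is regular.
  - For $n=3$, the polynomial $y^2+\bar a_3y-\bar a_6$ is regular.
  - For $n=4,6$, the element $\bar a_n$ is a unit.
- **(T2)** $F$ is $v_s$-nodal, $v_s(F)=1/2$, and $A$ is a unit. The polynomial $Ax^2+d_4x+d_6$ (if $\lambda_{v_s}\in\mathbb Z$) or $y^2+d_3y-d_6$ (if $\lambda_{v_s}\notin\mathbb Z$) is regular.
- **(T3)** $p=2$, $F$ is $v_s$-nodal, $v_s(F)=0$, and $A$ is a uniformizer. Either $d_3$ or $d_4$ is a unit, or $\lambda_{v_s}\notin\mathbb Z$ and $d_6$ is a unit.
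- **(T4)** $P(F)$ has the single vertex $(\frac12,\frac14)$ or $(\frac12,\frac13)$.
- **(T5)** $P(F)$ has the single vertex $(\frac12,0)$, $F$ is secondary clean for a monomial order, and $Q(F)$ has a single vertex.
- **(T6)** The Weierstrass model is smooth, or its closed fiber has a node with completed local ring $R[[x,y]]/(xy-s^at^b)$ and $ab$ even.

**Proposition 3.3.** *Let $b\in B$ have codimension 2. If the completed strict henselization $R$ of $\mathcal O_{B,b}$ is terminal, then $b$ is good.*

*Proof.* We resolve the Weierstrass model of $F$ and then identify the result with the standard model.

**(T1)–(T3).** In (T1), the model is regular for $v_s(F)=0$ and $v_s(F)=1/6$. Otherwise only the origin of the closed fiber can be singular. Along $(x,y,s)$, the type there is as follows; for $v_s(F)=1/3$, the variable $x$ plays the role of $z$.

| $v_s(F)$ | $1/4$ | $1/3$ | $1/2$ | $2/3$ | $3/4$ | $5/6$ |
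|---|---|---|---|---|---|---|
| Type | $A(1)$ | $A(3/2)$ | $D(3/2)$ | $E_6$ | $E_7$ | $E_8$ |

In (T2) the type is $D(\lambda_{v_s}-\frac12)$. In (T3) the model is regular if $\lambda_{v_s}=1/2$, and has type $A(\lambda_{v_s})$ otherwise. Here $y^2-Ax^2$ is regular, and a unit $d_3$ or $d_4$ makes the affine conic smooth because $p=2$. Lemma 3.2 applies in all these cases.

**(T4), (T5).** In (T4) put $m=1$. In (T5), write the vertex of $Q(F)$ as $(\mu+\frac12,h)$ and put $m=\lfloor h\rfloor$. For $0\le j\le m$ set
$$F_j=y^2+a_1xy+t^{-j}a_3y-t^jx^3-a_2x^2-t^{-j}a_4x-t^{-2j}a_6 .$$
For $j<m$ we have $F_j\in(x,y,t)^2$, and blowing up $(x,y,t)$ gives $F_{j+1}$ in the $t$-chart. The closed fiber of the exceptional divisor is the double line $y^2=0$.

All points of this line except the origin of the $t$-chart lie in the $x$-chart. Since $s\mid a_1$ and $s^2\mid a_3,a_4,a_6$, the equation there has linear part $-t^jx-a_2$. This is non-zero: in (T4) we have $j=0$ and $st\mid a_2$, and in (T5) $a_2/s$ is a unit. So it remains to consider $F_m$ at the origin.

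In (T4), the cubic part of $-F_m$ in $x,s$ is
$$tx^3+te_2sx^2+e_4s^2x+e_6s^3,$$
with $e_i\in\Lambda$ and $e_4$ or $e_6$ a unit. Modulo $t$, its only multiple root is $s=0$, where its linear part is $t$. So the type is $D(3/2)$.

In (T5), consider the quadratic polynomial formed from the leading coefficients of $F_m$ as in (T2). If $h\in\mathbb Z$, it is separable modulo $t$ by secondary cleanness. If $h\notin\mathbb Z$, it is an Eisenstein polynomial. So for $\mu\ge2$ the type is $D(\mu)$.

For $\mu=3/2$ we have $h>0$. The cubic part is $t^mx^3+s\,q(x,s)$, with $q$ the homogenized quadratic. If $h\in\mathbb Z$, this cubic is separable modulo $t$. If $h\notin\mathbb Z$, its only multiple root modulo $t$ is $x=0$, where it is regular by the Eisenstein condition. So the type is $D(3/2)$. Lemma 3.2 finishes the resolution.

**(T6).** If $a\ge2$, blowing up $(x,y,s)$ lowers $a$ by 2 in the $s$-chart, and the other charts are regular. The same holds for $t$ and $b$. Each exceptional divisor is a conic bundle. In either order we end with a regular scheme, since $ab$ is even.

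It remains to compare with the standard model. The equation $F$ is minimal at every height one prime. In (T6) this holds because $c_4$ or $\Delta$ is a unit. In the other cases $F$ is clean with value less than 1 at $(s)$, and also at $(t)$ in (T4) and (T5). Over all other height one primes the model is regular.

Each center above lies in the singular locus and dominates $V(s)$ or $V(t)$. The blowups belonging to one divisor end with a scheme that is regular over its generic point, and each center lies over the previous one. So they are the centers of the standard construction. The order is also correct, since in (T4) and (T5) we have $\delta_{V(t)}<1/2=\delta_{V(s)}$. ∎

## 4 Behavior of the invariants along a branch

Fix a branch and an elliptic curve $E$ over the fraction field of its first ring. We first dispose of two special kinds of branches. We then divide the remaining branches into steps and estimate the invariants after each step.

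### 4.1 Semistable rings and monomial branches

A ring $R$ is *semistable* if $E$ has an equation over $R$ whose closed fiber is smooth or has a node.

**Lemma 4.1.** *A branch that contains a semistable ring contains a terminal ring.*

*Proof.* By (P3) and (P2), we reach a smooth model or the local equation $xy=s^at^b$. If $a$ and $b$ are both odd, the next exceptional divisor has the even exponent $a+b$. So (T6) holds. ∎

A quadratic transform is *monomial* for $(s,t)$ if $(s,t/s)$ or $(s/t,t)$ are its regular parameters. A branch is *eventually monomial* if, from some ring and some parameters on, all transforms are monomial for the successively induced parameters.

**Lemma 4.2.** *An eventually monomial branch contains a terminal ring.*

*Proof.* The exponents of the successive parameters generate an increasing chain of monoids in $\mathbb Z^2$. By the Euclidean algorithm, their union is the set of non-negative elements of a monomial order $\nu$.

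Choose a $\nu$-clean equation. Far enough along the branch, its polygon has a single vertex $v$. If $v$ is semistable, rescale and use Lemma 4.1. If $v$ is nodal, apply Lemma 2.3(2) and go on until $Q(F)$ also has a single vertex. These properties persist along the branch.

Rescaling lets us consider $v=(a,b)$ modulo $\mathbb Z^2$. Each transform replaces it by $(a+b,b)$ or $(a,a+b)$. Up to exchanging $s$ and $t$, the following values are terminal:

- $(a,0)$, by (T1) or (T5);
- $(\frac13,\frac16)$, $(\frac12,\frac16)$ and $(\frac23,\frac16)$, by (T1), the polynomial being Eisenstein;
- $(\frac12,\frac14)$ and $(\frac12,\frac13)$, by (T4).

Write $ij$ for the unordered pair $\{i/N,j/N\}$. The remaining pairs have these successors.

- $N=2$: $11\to01$.
- $N=3$: $12\to01,02$; $\ 11\to12$; $\ 22\to12$.
- $N=4$: $11\to12$; $\ 13\to01,03$; $\ 23\to12,13$; $\ 33\to23$.
- $N=6$: $11\to12$; $\ 15\to01,05$; $\ 25\to12,15$; $\ 34\to13,14$; $\ 35\to23,25$; $\ 45\to34,35$; $\ 55\to45$.

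Every successor is terminal or has been treated earlier in its line. ∎

### 4.2 Flags and steps

For the rest of Section 4, assume that the branch is not eventually monomial.

A *flag* is a pair $(R,s)$, where $R$ is a ring of the branch and $s$ a regular parameter. It defines a valuation $\nu$, given by the lexicographic order for any second parameter $t$. All equations at $(R,s)$ will be translates of one fixed equation and have coefficients in $R[1/s]$. The *vertex* $(\alpha,\beta)$ of the flag is $\nu(F)$ for a $\nu$-clean $F$.

For a given $t$, let $R'$ be the first transform that is not monomial. Its exceptional divisor defines a weight $w$. It is cut out by a Laurent monomial $s'$ in $s,t$, and
$$\tau=t^{w_s}/s^{w_t}$$
has a residue $c\in k^*$ in $R'$. The exponents of $s'$ and $\tau$ form a basis of $\mathbb Z^2$, and $R[1/s]\subset R'[1/s']$.

We can choose $t$ so that $w_s\ge2$. Indeed, if $w=(1,j)$, replace $t$ by $t-\tilde cs^j$, where $\tilde c$ lifts $c$. The first $j$ transforms then become monomial. If this could be repeated forever, the parameters $t$ would converge and the branch would be eventually monomial.

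With such a choice of $t$, we call the passage from $(R,s)$ to $(R',s')$ a *step*. Primes denote the data of $(R',s')$.

For a weight $w_0$, let $w_0^+$ be the monomial order that compares first $w_0$ and then heights. We say that $\nu$ *precedes* every weight, and that $w_0^+$ precedes every weight of larger slope. Convexity gives:

**(H)** *If $\nu_0$ precedes a weight, the face of a polygon on which that weight is minimal is nowhere higher than the $\nu_0$-least vertex.*

An equation is *prepared* if all vertices of its polygon, from $(\alpha,\beta)$ up to and including the $w$-face, are clean. Prepared equations exist. Indeed, by Lemma 2.1, a cleaning step at a vertex shrinks the polygon and removes that vertex. The vertices concerned lie in $\frac1{12}\mathbb Z^2$, have abscissa at least $\alpha$, height at least 0, and weight at most $w(\alpha,\beta)$. There are finitely many such points.

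By Lemma 2.1, this part of the polygon and the kinds of its vertices do not depend on the prepared equation. We call its $w$-face the *face of the step*.

For prepared $F$, write the coefficients of $G=\operatorname{in}_wF$ as $S'^{\,i\alpha'}g_i(\tau)$. Let $n$ be the denominator of $\alpha'=w(F)$. In the basis given by $s',\tau$, the face is $\{\alpha'\}\times I$ for an interval $I$. Along the face, the height grows $w_s$ times as fast as the exponent of $\tau$. Therefore
$$\ell:=\operatorname{length}I\le\beta/w_s\le\beta/2. \tag{2}$$

The equation $G$ is not a translate of the cusp, and $\beta'$ is the largest order at $\tau=c$ of its homogeneous translates. So Lemma 2.4 applies. We may shift $I$ by $\frac1n\mathbb Z$, by rescaling and multiplying $s'$ by powers of $\tau$. We may also reflect $I$ by inverting $\tau$.

**Definition.** Suppose that a flag has a secondary $\nu$-clean equation $F$, and let $h$ be the height of $\lambda_\nu(F)$.

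- The flag has *type $I^*$* if $\beta=0$.
- It has *type $K$* if $p=2$, $\alpha\in\mathbb Z$, $\beta=1/2$, and $F$ can be chosen $v_s$-nodal.

**Lemma 4.3.**

1. *If $(R,s)$ has type $I^*$ or $K$ with $h\le1/2$, then $R$ is terminal.*
2. *If $n\le3$ and $G=0$ is regular over $k[S^{\pm1},T^{\pm1}]$, then $R'$ is terminal.*
3. *If the face is a regular or semistable vertex, then $R'$ is terminal or semistable, respectively.*

*Proof.* (1) Rescale so that $0\le\alpha<1$, and write $\lambda_\nu(F)=(\lambda_s,h)$.

Consider type $I^*$. If $\lambda_s=2$, then $h=1/2$. So $\bar a_2$ is a unit, $\bar a_4$ is not a unit, and $\bar a_6$ is a uniformizer, which gives (T1). If $\lambda_s>2$, then (T2) holds: the quadratic is separable modulo $t$ for $h=0$, and Eisenstein for $h=1/2$.

In type $K$, one of $d_3,d_4,d_6$ is a unit. If only $d_6$ is a unit and $\lambda_s\in\mathbb Z$, the conic for $\nu$ is a cone, since $p=2$. This is excluded, so (T3) holds.

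(2) After a change of variables, the scheme $G=0$ takes the following form. For $n=1$ it is a Weierstrass surface times $\mathbb G_m$. For $n=2$ it is $S'y^2=f(x,\tau)$. For $n=3$ it is $f(y,\tau)=S'^{\pm1}x^3$. A singular point of $f=0$ would give a singular point with $y=0$, respectively $x=0$. So (T1) holds.

(3) For a regular vertex, use assertion 2 if $n\le3$. If $n=4,6$, the coefficient $g_n$ is a monomial and hence a unit at $c$. For a semistable vertex, rescale. ∎

### 4.3 Bounds for the first invariant

**Proposition 4.4.** *If $\beta>1/2$, then $\beta'<\beta$. If $\beta\le1/2$, then $\beta'\le1/2$.*

*Proof.* If $n=4$ or $6$, the endpoints of $I$ lie in $\frac1n\mathbb Z$. If $n=3$, they lie in $\frac16\mathbb Z$. So for $n\ge3$, Lemma 2.4 gives $\beta'\le\beta/2+1/6$, which suffices.

Let $n\le2$. If no point of $\frac12\mathbb Z$ is interior to $I$, we may assume $I\subset[0,\frac12]$, and so $\beta'\le1/2$.

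Otherwise let $\gamma_0$ be the least such interior point. The corresponding point of the face lies in $\frac12\mathbb Z^2$, so its height $z$ satisfies $1/2\le z<\beta$. Let $\gamma_1$ be the largest element of $\frac1n\mathbb Z$ below $\gamma_0$. Then $\gamma_1\le\min I$.

The difference $\gamma_0-\gamma_1$ is $1/2$ or $1$. It is $1$ only if the point lies in $\mathbb Z^2$, in which case $z\ge1$. Hence $\gamma_0-\gamma_1\le z$, and Lemma 2.4 gives
$$\beta'\le\max I-\gamma_1\le z+(\beta-z)/2<\beta .\qquad ∎$$

**Proposition 4.5.** *Let $\beta\le1/2$ and let the face be an edge. Then $\beta'\le1/4$, unless $p=3$, $\beta=1/2$ and $\beta'=1/3$. If the vertex of $(R',s')$ is nodal, this flag has type $I^*$ with $h'\le1$.*

*Proof.* We have $0<\ell\le1/4$. If $n\ge3$, an endpoint of $I$ lies in $\frac1n\mathbb Z$, so $\beta'\le\ell$.

Let $n\le2$. By the previous proof we may assume $I\subset[0,\frac12]$. Its endpoints are among $0,\frac16,\frac14,\frac13,\frac12$. If $I\subset[0,\frac14]$, Lemma 2.4 gives $\beta'\le1/4$. For $n=2$, the case $I\subset[\frac14,\frac12]$ reduces to this by reflection. Two cases remain.

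In both we use the following remark. A non-zero invariant of $G$ of weight $i$ has its exponents in $iI$ and vanishes to order at least $i\beta'$ at $c$. So it forces $\beta'\le\ell$.

**(a) $I=[\frac16,\frac13]$.** Lemma 2.4 gives $\beta'\le1/3$. Suppose $p\ne3$. For $n=1$, the endpoint $1/3$ shows that $\Delta(G)\neq0$. For $n=2$, it shows that the cubic in $x$ has non-zero discriminant. So $\beta'\le\ell$.

It remains to see that case (a) requires $\beta=1/2$. If $\beta<1/2$, then $\beta\le1/3$. By (2), $w_s=2$ and the lower endpoint of the face is $(\alpha'/2,0)$. Its order divides 4, whereas both endpoints have order divisible by 3.

**(b) $n=1$ and $I\subset[\frac14,\frac12]$.** We may assume $c_4(G)=\Delta(G)=0$. One endpoint is $1/4$ or $1/2$. For $p\ne2$, its vertex form has non-zero $c_4$ or $\Delta$. So $p=2$, and then $g_1=g_3=0$. A vertex at $1/3$ would not be clean, so $I=[\frac14,\frac12]$.

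Thus $g_4+g_2^2=\kappa\tau+\kappa'\tau^2$ with $\kappa\neq0$. Translations change this polynomial by $\sigma^4$, so its derivative remains $\kappa$. It therefore never vanishes to order 2 at $c$, which gives $\beta'\le1/4$.

Now suppose the new vertex is nodal. Then $\beta'=0$ and $n=2$. Write $G=y^2-f(x,\tau)$, and let $x_0$ be the double root of $f(x,c)$.

If $I\subset[0,\frac14]$, then
$$f=f(x,c)+(\tau-c)\big(\kappa(x-x_0)+\kappa'\big),\qquad(\kappa,\kappa')\ne0 .$$
After moving $x_0$ to zero, the equation is secondary clean. We have $h'=1/2$ if $\kappa'\ne0$, and $h'=1$ otherwise.

In case (a), $f$ has no term in $x^2$. Since $x_0$ is not a triple root, $p\ne3$. So the discriminant of $f$ is non-zero and has order at most $12\ell=2$ at $c$. For any $\nu'$-nodal translate, this order is at least twice the height of $\lambda_{\nu'}$. Hence secondary cleaning stops with $h'\le1$. ∎

### 4.4 Bounds for the second invariant

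From now on $\beta\le1/2$. As a preparation, we show that secondary cleaning for a weight is compatible with secondary cleanness for a monomial order.

**Lemma 4.6.** *Let $F$ be $w_0$-nodal for a weight $w_0$, with $\deg_TA\le1$. Then $F$ has a secondary $w_0$-clean translate over $R[1/s]$ with the same $A$. If $F$ is secondary $\nu_0$-clean for a monomial order $\nu_0$ with $\nu_0(A)=\nu_0(a_2)$, this property can be kept.*

*Proof.* Suppose the conic is $(y-u)^2-A(x-r)^2$. Then $u+r\sqrt A$ has trace $-d_3$ and norm $-d_6$, so it is integral over $k[S^{\pm1},T]$. The ring $k[S^{\pm1},T][\sqrt A]$ is regular, because $A$ is an odd power of $S$ up to a constant, or is linear in $T$ with unit leading coefficient. Hence $r,u\in k[S^{\pm1},T]$.

Since $\operatorname{in}_{\nu_0}A$ is not a square, $\nu_0(d_6)=\min\{\nu_0(u^2),\nu_0(Ar^2)\}$. By Lemma 2.2(1), the secondary cleaning step does not lower $\lambda_{\nu_0}$. By Lemma 2.2(4), only finitely many steps occur. ∎

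Suppose the face is a nodal vertex $v$. We say that the step has *bound $\eta$* if the following hold.

- $v$ has height 0, or $v=(\alpha,\frac12)$ with $\alpha\in\mathbb Z$.
- Some equation has $w$-face $v$ and is secondary $\nu_0$-clean with vertex $v$, for some $\nu_0$ that precedes $w$.
- For this equation, $\lambda_{\nu_0}$ has height at most $\eta$.

If $v$ has height 0, the condition on the $w$-face is automatic by (H). In particular, a step from a flag of type $I^*$ has bound $h$.

**Proposition 4.7.** *Let the face be a nodal vertex $v$. Then $R'$ is semistable, or $(R',s')$ has type $I^*$ or $K$. If the step has bound $\eta$, then*
$$h'\le\lfloor\eta/w_s\rfloor+\tfrac12\quad\text{in type }I^*,\qquad h'\le\tfrac\eta2+\tfrac14\quad\text{in type }K .$$
*If $v$ has height 0, type $I^*$ occurs only for odd $w_s$.*

*Proof.* By Lemma 4.6, we may take $F$ secondary $w$-clean and keep the bound, if one is given. Here $A$ is a monomial. Let $\ell_2\in\frac12\mathbb Z$ be the length of the $w$-face of $Q(F)$, measured in exponents of $\tau$. By (H), a bound $\eta$ gives $\ell_2\le\eta/w_s$.

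**Case $n=2$.** The new vertex is $(\alpha',0)$ and is nodal. If $v$ has height 0, this case means that $w_s$ is odd. Exactly one of $\lambda_w$ and $\lambda_w-\alpha'$ is an integer. Accordingly, secondary cleaning acts by translation on
$$X^2+d_4X+Ad_6\quad(X=Ax)\qquad\text{or on}\qquad y^2+d_3y-d_6. \tag{3}$$
This quadratic is not a square. Its exponent interval has length $\ell_2$ and endpoints in $\frac12\mathbb Z$. If neither endpoint is an integer, then $\ell_2\in\mathbb Z$. So Lemma 2.4 gives $h'\le\lfloor\ell_2\rfloor+\frac12$.

**Case $n=1$, $p\ne2$.** The fiber of $G$ at $c$ has a node, so $R'$ is semistable.

**Case $n=1$, $p=2$.** The monomial $A$ has odd degree in $\tau$. Apply $(0,\sigma,0)$ with $\sigma^2=A|_{\tau=c}$. Then $A+\sigma^2$ has a simple zero at $c$, and the new vertex is $(\alpha',\frac12)$.

Suppose $\lambda_w\in\mathbb Z$. Then $(d_3,d_4)\ne0$. Otherwise the conic would be a cone, since every element of $k[\tau^{\pm1}]$ has the form $u^2+Ar^2$. Hence $Ad_3^2+d_4^2\neq0$.

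This element is unchanged by $(0,\sigma,0)$ and by secondary cleaning for $\nu'$. Its exponents lie in an interval of length $2\ell_2$, and its order at $c$ is at least twice the height of $\lambda_{\nu'}$. So secondary cleaning stops with $h'\le\ell_2\le\eta/2$.

Suppose $\lambda_w\notin\mathbb Z$. Then $d_3=d_4=0$, no secondary cleaning step is possible, and
$$h'=\tfrac12\operatorname{ord}_cd_6+\tfrac12\le\ell_2+\tfrac12 .$$
The $w$-face of $Q(F)$ has heights at least $1/2$. If $v$ has height $1/2$, this holds because only $a_6$ contributes. If $v$ has height 0, then $w_s$ is even, so points of height 0 have integral weight. Thus $\ell_2\le(\eta-\frac12)/2$, which gives the claim. ∎

### 4.5 Passing to a lower vertex

The face of a step may be a nodal vertex different from the vertex of the flag. We now find bounds for such steps. Consider a homogeneous equation
$$y^2+\rho_3Ty-x^3-(A_0+\rho_2T)x^2-\rho_4Tx-\rho_5T-\rho_6T^2, \tag{4}$$
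where $A_0$ and the $\rho_i$ are monomials in $S^{\pm1}$ or zero. Call it *degenerate* if it is a homogeneous translate of $y^2-x^3-(A_0+\rho_2T)x^2$.

**Lemma 4.8.** *Suppose $\operatorname{in}_{w_0}F$ has the form (4), is not degenerate, and $A_0$ is not a square. Then $F$ has a secondary $w_0^+$-clean translate for which $\lambda_{w_0^+}$ has height at most 2. The height is at most 1 if $\rho_6=0$.*

*Proof.* If $\rho_5\ne0$, the height is $1/2$ and no secondary cleaning step is possible. Otherwise the height is 1. We are done unless the conic is $(y-uT)^2-A_0(x-rT)^2$. In that case $\rho_6=A_0r^2-u^2\neq0$, and the secondary cleaning step turns (4) into
$$y^2-A_0x^2-(x+rT)^3-\rho_2T(x+rT)^2 .$$
Since (4) is not degenerate, $r\ne0$. If $r+\rho_2\ne0$, the term $r^2(r+\rho_2)T^3$ gives height $3/2$. If $r+\rho_2=0$, the conic is $y^2-A_0x^2-r^2T^2x$ and the height is 2. Neither conic is a cone. ∎

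**Lemma 4.9.** *Let the face be a nodal vertex $v$. If an earlier vertex of the prepared polygon has height at most $1/3$, the step has bound 2. If it has height at most $1/4$, the step has bound 1.*

*Proof.* Here $v$ has height 0. Move its double root to zero, and let $w_0$ be the weight of the edge that ends at $v$. Then $\operatorname{in}_{w_0}F$ has the form (4) with $\rho_2=0$, and with $\rho_6=0$ in the second case. It is not degenerate, because the upper endpoint of the edge is clean. Apply Lemma 4.8. ∎

**Proposition 4.10.** *Let $(R,s)$ have type $K$ with $h\ge1$, and let the face be a nodal vertex $v$. Then the step has bound $\lceil h\rceil$.*

*Proof.* Let $F$ be secondary $\nu$-clean, with vertex $v_0=(\alpha,\frac12)$. If the $w$-face of $P(F)$ is $v_0$, we are done. Otherwise let $w_1$ be the weight of the first edge of $P(F)$. Its slope is at most that of $w$. Put $G_1=\operatorname{in}_{w_1}F$, and let $-\rho_2Tx^2$ be its term at $v_0$.

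**Case 1: $G_1$ is a homogeneous translate of $G_2=y^2-x^3-(A_0+\rho_2T)x^2$, with $A_0$ zero or not a square.**

By Lemma 2.1(1), the translation is defined over $k[S^{\pm1},T]$ and has $\nu(\sigma)\ge v_0$. The inequality is strict because $v_0\notin\mathbb Z^2$. Both $G_1$ and $G_2$ are $\nu$-nodal with $\lambda_\nu\ge\lambda_\nu(F)$. By Lemma 2.2(2) and (1), a lift of the translation keeps $F$ secondary $\nu$-clean. So we may assume $G_1=G_2$.

If $A_0=0$, the edge has disappeared and we start again. This happens only finitely often, since the possible slopes of $w_1$ are discrete, increasing and bounded.

If $A_0\ne0$, both endpoints of the edge are clean. Hence $w_1\neq w$, and $v$ is the lower endpoint. The weight $w_1$ has the form $(1,j)$, so $w_1(F)\notin\mathbb Z$. By Lemma 4.6 we may make $F$ secondary $w_1$-clean as well. By (H), its conic for $w_1$ satisfies
$$\deg_Td_3\le h-\tfrac12,\qquad\deg_Td_4\le h,\qquad\deg_Td_6\le2h-1 .$$
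So the relevant quadratic (3), with $A=A_0+\rho_2T$, is not a square and has exponent interval in $[0,h]$. Apply Lemma 2.4 at $T=0$, where $A$ is a unit. It shows that secondary cleaning for $w_1^+$ stops at a height of at most $h$.

**Case 2: $G_1$ is not such a translate.**

Consider $G_1|_{T=0}$. If it is not a translate of the cusp, it is the form of a clean vertex of height 0. Then $w_1\ne w$, and this vertex is the nodal vertex $v$. In either case, a translation not involving $T$ brings $G_1$ into the form (4), with $A_0$ zero or not a square. This form is not degenerate.

If $h=1$, then $\rho_3=\rho_6=0$. Indeed, before the last translation, such terms would give a point of height $3/2$ on the $w_1$-face of $Q(F)$, contradicting (H). A translation not involving $T$ does not create them.

If $A_0\neq0$, Lemma 4.8 gives bound 2, and bound 1 if $h=1$.

If $A_0=0$, the lower endpoint $v_1$ of the edge has height $\frac16$, $\frac14$ or $\frac13$, and height at most $\frac14$ if $h=1$. It is clean. This is automatic for the first two heights, and for height $\frac13$ it holds because (4) is not degenerate. So $v_1$ is a regular vertex of the prepared polygon that comes before $v$. Lemma 4.9 gives the same bounds. ∎

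### 4.6 Small flags

**Definition.** A flag is *small* if its vertex is regular with $\beta\le1/4$, or if it has type $I^*$ with $h\le1$.

**Proposition 4.11.** *If $(R,s)$ is small, then $R'$ is terminal or semistable.*

*Proof.* If the face is a regular or semistable vertex, use Lemma 4.3(3).

If the face is a nodal vertex, the step has bound 1. This is clear for type $I^*$, and otherwise follows from Lemma 4.9. By Proposition 4.7, $R'$ is semistable or $h'\le1/2$. Now use Lemma 4.3(1).

Let the face be an edge. Its terms have heights among $0,\frac16,\frac14$. Two different heights on the edge differ by at least $w_s/12\ge1/6$. So the edge consists of a vertex of height 0 and a single further term $\rho T$ or $\rho Tx$.

By (2), $\ell=1/12$. Hence one endpoint involves only $a_4$, and the other only $a_3$ and $a_6$. In particular $n\le2$.

If the further term is $\rho T$, then $\partial_TG$ is a unit. If it is $\rho Tx$, then $\partial_TG=0$ forces $x=0$, and there $\partial_xG$ is a unit over the torus. So $G=0$ is regular over the torus, and Lemma 4.3(2) applies. ∎

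## 5 Conclusion

We first combine the estimates of Section 4 into a local statement, and then deduce the main theorem.

**Theorem 2.** *Let $E$ be an elliptic curve over $\operatorname{Frac}R$. Every branch starting at $R$ contains a terminal ring.*

*Proof.* Suppose a branch contains none. By Lemmas 4.1 and 4.2, it contains no semistable ring and is not eventually monomial. So it carries an infinite sequence of flags connected by steps. Since $\beta\in\frac1{12}\mathbb N$, Proposition 4.4 lets us assume that $\beta\le1/2$ for all of them.

No flag is small, by Proposition 4.11. No flag has a semistable vertex, since then $\beta=0$ and the ring would be semistable. By Lemma 4.3(3), every face is an edge or a nodal vertex.

By Proposition 4.5, an edge can therefore occur only if $p=3$, $\beta=1/2$ and $\beta'=1/3$. In particular, two consecutive faces are not both edges. So some face is a nodal vertex, and the next flag has type $I^*$ or $K$.

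The face following such a flag is again a nodal vertex, because $\beta=0$ in type $I^*$ and $p=2$ in type $K$. Hence all later flags have type $I^*$ or $K$. By Lemma 4.3(1), they have $h\ge1$.

Put $m=\lceil h\rceil$. Each step has bound $m$, by Proposition 4.10 in type $K$. Since $h'\in\frac12\mathbb Z$, Proposition 4.7 gives
$$h'\le\lfloor m/w_s\rfloor+\tfrac12\quad\text{if the next flag has type }I^*,\qquad h'\le m/2\quad\text{if it has type }K .$$

If $m=1$, then $h'\le1/2$, which is excluded. If $m\ge3$, then $m'<m$. If $m=2$, then $m'\le2$. So eventually $m=2$ for all flags.

From then on no step leads to type $K$, as this would give $m'\le1$. Thus some step leads from type $I^*$ to type $I^*$. For this step $w_s$ is odd, so $w_s\ge3$ and $h'\le1/2$. This is a contradiction. ∎

*Proof of Theorem 1.* Let $B_0\to B$ be a composition of point blowups that achieves the situation of Section 3.1. Let $B_{j+1}$ be the blowup of $B_j$ at its finitely many points that are not good. The standard model is local on the base, so every point of $B_{j+1}$ that is not good lies over such a point of $B_j$.

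Suppose the process does not stop. By König's lemma, there is an infinite sequence of points $b_j\in B_j$, each lying over the previous one, none of which is good. Their residue fields are perfect, so their completed strict henselizations have algebraically closed residue fields and form a branch. By Theorem 2, one of these rings is terminal. By Proposition 3.3, the corresponding point is good, a contradiction.

Hence all points of some $B'=B_j$ are good. The scheme $X=X(B')$ is regular and projective over $B'$, with fibers of dimension 1. It is therefore flat [Mat89, Theorem 23.1]. The zero section of $W$ lies in the smooth locus and meets no center, so it lifts to $X$.

By (P1), $\omega_{X/B'}$ agrees with the pullback of $\omega_{W/B'}$ over all points of $B'$ of codimension at most 1. The remaining fibers have codimension 2 in $X$, so the two line bundles agree everywhere. Since $\omega_{W/B'}$ is pulled back from $B'$, the model is minimal. ∎
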